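# Discrete harmonic functions in the quadrant: a short proof by positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoang, Raschel and Tarrago described all harmonic functions of a symmetric centred random walk killed outside the quadrant, whose positive jumps have size at most one, in terms of a conformal map $\psi$. We give a short proof of their result. The generating function of the exit distribution of the reversed walk solves a Dirichlet problem whose data concentrate at one boundary point. Harnack's inequality then exhibits $\psi$ as a limit of power series with nonnegative coefficients, and the result follows from this. The proof also gives the positivity conjectured by those authors. It shows that, under second moments alone, their scaling limit needs a slowly varying factor.

## 1. Statement and background

### Setting

Let $\mathbb N=\{1,2,\dots\}$, let $\mathbb D$ be the open unit disc, and let $\mathbb H$ be the open right half-plane. Let $Z=(Z_1,Z_2)$ be a random vector in $\mathbb Z^2$ with law $(p_{k\ell})$. The hypotheses are:

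- **(H1)** $p_{k\ell}=p_{\ell k}$.
- **(H2)** $Z_1\le1$ and $Z_2\le 1$.
- **(H3)** If $|x|=|y|=1$ and $\mathbb E[x^{Z_1}y^{Z_2}]=1$, then $x=y=1$.
- **(H4)** $\mathbb E|Z|^2<\infty$.
- **(H5)** $Z$ is integrable and $\mathbb EZ=0$.

In [HRT], (H3) is stated with $|\mathbb E[x^{Z_1}y^{Z_2}]|=1$. That version implies ours.

A function $h:\mathbb Z^2\to\mathbb R$ is *harmonic* if it vanishes outside $\mathbb N^2$ and $\Delta h(z):=\mathbb E\,h(z+Z)-h(z)=0$ for $z\in\mathbb N^2$. Its generating function, and the kernel of the walk, are
$$H(x,y)=\sum_{i,j\ge1}h(i,j)x^{i-1}y^{j-1},\qquad K(x,y)=xy-\mathbb E[x^{1-Z_1}y^{1-Z_2}].$$
Put
$$\mathcal S=\{x:\ K(x,y)=0\text{ for some }y\text{ with }|x|=|y|\le1\}.$$
Lemma 1 shows that $\mathcal S$ is a Jordan curve through $1$ whose interior $\Omega$ satisfies $(0,1)\subset\Omega\subset\mathbb D$.

As in [HRT, §3.1], let $\psi$ be a conformal map of $\Omega$ onto $\mathbb H$ that is real on $(0,1)$ and sends $1$ to $\infty$. It is unique up to a positive factor. If $p_{11}>0$, then $0\in\Omega$, and we fix the factor by $\psi(0)=p_{11}$. If $p_{11}=0$, any factor is allowed. Define
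$$P_{2k}(X)=(X^2-p_{11}^2)^k,\qquad P_{2k+1}(X)=XP_{2k}(X),$$
$$H_n(x,y)=\frac{P_n(\psi(x))-P_n(-\psi(y))}{K(x,y)}\qquad(n\ge1).$$
Under (H4), put $\sigma^2=\mathbb EZ_1^2$, $\theta=\arccos(-\mathbb E[Z_1Z_2]/\sigma^2)$, $\beta=\pi/\theta$, and
$$h_n^\sigma(x,y)=(\sin\theta)^{-n\beta}\operatorname{Im}\big((x+ye^{\mathrm i\theta})^{n\beta}\big).$$
We write $\mathcal Lw(u,v)=\int_0^\infty\!\int_0^\infty w(x,y)e^{-ux-vy}\,dx\,dy$.

**Theorem.** *Assume (H1)–(H3) and (H5).*

**(a)** *The map $\psi$ extends holomorphically to $\mathbb D$, with $\psi(0)=p_{11}$ and $\psi'(0)>0$. Each $H_n$ extends holomorphically to $\mathbb D^2$ and is the generating function of a harmonic function $h_n$.*

**(b)** *For every real sequence $(a_n)$, the sum $\sum_{n\ge1}a_nh_n$ has finitely many nonzero terms at each point. The map $\sum_{n\ge1}a_nt^n\mapsto\sum_{n\ge1}a_nh_n$ is a linear isomorphism from $t\,\mathbb R[[t]]$ onto the space of harmonic functions.*

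**(c)** *Assume also (H4). Then $L(m)=m^{-\beta}\psi(e^{-1/m})$ is slowly varying, and for all $u,v>0$,*
$$\lim_{m\to\infty}\frac{c_n}{m^{n\beta}L(m)^n}\,\mathcal L\big[h_n(\lfloor m\,\cdot\rfloor,\lfloor m\,\cdot\rfloor)\big](u,v)=\mathcal Lh_n^\sigma(u,v),$$
*where $c_n=-\frac12\sigma^2\,\Gamma(n\beta+1)(\sin\theta)^{1-n\beta}$.*

**(d)** *If $\mathbb E[|Z|^2\log(1+|Z|)]<\infty$, then $L(m)$ has a finite positive limit. There is a law satisfying (H1)–(H5), with either version of (H3), for which $L(m)\to\infty$.*

**(e)** *The function $-h_1$ is strictly positive on $\mathbb N^2$.*

### Previous results

Parts (a)–(c) are the main result of Hoang, Raschel and Tarrago [HRT, Theorems 1 and 2], with the changes described below. That paper builds on the method of Cohen and Boxma [CB] and on Raschel's treatment of the positive harmonic function for small steps [R]. Its proof has six ingredients:

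1. a description of $\mathcal S$ by Rouché's theorem;
2. the smoothness of $\mathcal S\setminus\{1\}$ and an analysis of the corner at $1$;
3. path lifting on the complex curve $K=0$, to show that $K$ has no zero in $\Omega^2$;
4. continuation of $\psi$ across $\mathcal S$ at $0$, and theorems on conformal maps at smooth boundary points and at corners;
5. the Weierstrass preparation and division theorems;
6. four lemmas on vanishing coefficients and infinite triangular systems.

Hoang [H] extended the result to non-symmetric laws under further assumptions, by the same route together with conformal welding. Nessmann [N] adapted the arguments to general small-step walks. I know of no simpler proof in the literature.

### What is new

We keep only ingredient 1, which we prove in §2. The others are replaced by one fact, Proposition 2: the functions $\psi$ and $-H_1$ are power series with nonnegative coefficients, convergent in $\mathbb D$ and $\mathbb D^2$. Its proof is a telescoping sum followed by Harnack's inequality. Parts (a) and (b) are then brief algebra, and (c) follows from the same compactness argument used once more.

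The conclusion is also stronger. In [HRT], analyticity of $H_n$ is proved on $\Omega^2$ and near the origin. We obtain the whole bidisc, which guarantees that the Laplace transforms in (c) exist. Part (e) is the positivity assertion of [HRT, Conjecture 1]. It settles that conjecture wherever the positive harmonic function is known to be unique; we do not address uniqueness.

The scaling statement of [HRT] needs two corrections.

- **The exponent and the constant.** The statement is printed with the exponent $n\beta+1$. Its precise form in [HRT, §4.2] includes a constant and weights each lattice point by $1/m$, rather than by the area $1/m^2$ of its cell. With the ordinary Laplace transform, the exponent is $n\beta$ and the constant is negative. For the simple walk with $\psi(x)=x/(1-x)^2$, for example, $h_1(i,j)=-4ij$ and $h_1^\sigma(x,y)=2xy$.
- **The factor $L$.** After this change, the statement of [HRT] is (c) with $L$ replaced by a positive constant. By (c), it is true exactly when $L$ has a finite positive limit. By (d), it holds under a logarithmic moment condition and is false under (H1)–(H5) alone. Thus (c) covers every law allowed in [HRT] and contains the original statement whenever that statement is true.

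The same logarithmic moment condition, and examples with slowly varying corrections, appear in the work of Denisov and Wachtel on positive harmonic functions in cones [DW].

### Tools

We use the argument principle, the minimum principle, Harnack's inequality, the theorems of Hurwitz and Montel, and convergence of nonnegative martingales. We also use two textbook results.

**Riemann–Carathéodory.** A Jordan domain is the image of $\mathbb H$ under a conformal map that extends to a homeomorphism of the closures in the sphere. The image of $\infty$ can be any prescribed boundary point.

**Herglotz.** Let $F$ be holomorphic on $\mathbb H$ with $\operatorname{Re}F\ge0$. If $\operatorname{Re}F$ tends to $0$ at each point of $\mathrm i\mathbb R\setminus\{0\}$, then $F(w)=aw+b/w+\mathrm ic$ with $a,b\ge0$ and $c\in\mathbb R$. If $\operatorname{Re}F$ also tends to $0$ at $0$, then $b=0$. This is the Herglotz representation with a measure carried by $\{0,\infty\}$.

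## 2. The curve

Put $D=-K$. This function is holomorphic in $\mathbb D^2$ and continuous on its closure. By (H1), $D(x,\bar x)$ is real. By (H3), the only zero of $D$ with $|x|=|y|=1$ is $(1,1)$.

Also by (H3), $Z$ is not supported on a line through the origin. Hence $0<\theta<\pi$ under (H4). Moreover, $Z_1+Z_2$ is centred and nonconstant. It follows that $p_{10}=p_{01}>0$ if $p_{11}=0$, and Jensen's inequality gives
$$D(\rho,\rho)>0\qquad(0<\rho<1).\tag{1}$$

The parametrisation in the next proof is that of [CB].

**Lemma 1.** *The set $\mathcal S$ is a Jordan curve in $\mathbb D\cup\{1\}$ through $1$, on which $D(x,\bar x)=0$. Its interior is*
$$\Omega=\{x\in\mathbb D: D(x,\bar x)>0\}.$$
*If $p_{11}>0$, then $0\in\Omega$. If $p_{11}=0$ and $|t|<\pi/2$, then $\rho e^{\mathrm it}\in\Omega$ for small $\rho>0$.*

*Proof.* For real $t$, write
$$d_t(z)=D(ze^{\mathrm it},ze^{-\mathrm it})=Q_t(z)-z^2.$$
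This series has real coefficients, $d_{t+\pi}(z)=d_t(-z)$, and $|Q_t|\le1$ on $\overline{\mathbb D}$.

Let $t\notin\pi\mathbb Z$. None of the functions $\mu Q_t(z)-z^2$, $0\le\mu\le1$, vanishes on the unit circle. So $d_t$ has exactly two zeros in $\mathbb D$, counted with multiplicity. Since $d_t(\pm1)<0\le p_{11}=d_t(0)$, one zero is real, hence both are, and $0$ lies weakly between them. Call the larger one $r(t)\in[0,1)$. Then:

> $(\ast)$ The zeros of $d_t$ in $\overline{\mathbb D}$ are $r(t)$ and $-r(t+\pi)$. For $0<\rho<1$, we have $d_t(\rho)>0$ if and only if $\rho<r(t)$.

By (1), $r(t)\to1$ as $t\to0$. Set $r(0)=1$. Since $d_0(-1)<0\le d_0(0)$, the function $d_0$ has a zero in $(-1,0]$. By Hurwitz's theorem, any zero of $d_0$ in $\mathbb D$ equals $\lim_{t\to0}(-r(t+\pi))$. There is therefore exactly one, which we call $-r(\pi)$. Now $r$ is a continuous $2\pi$-periodic function, and $(\ast)$ holds for all $t$.

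Every pair with $|x|=|y|$ has the form $(ze^{\mathrm it},ze^{-\mathrm it})$. Hence
$$\mathcal S=\{r(t)e^{\mathrm it}:t\in\mathbb R\},$$
and $D(x,\bar x)=0$ on $\mathcal S$. If $p_{11}>0$, then $r>0$ everywhere. If $p_{11}=0$, then $d_t(0)=0$ and $d_t'(0)=2p_{10}\cos t$, so $r(t)>0$ exactly when $\cos t>0$.

In both cases this polar curve is a Jordan curve. Its interior consists of the points $\rho e^{\mathrm it}$ with $0<\rho<r(t)$, together with $0$ when $p_{11}>0$. By $(\ast)$, this is the stated set. ∎

## 3. The conformal map as a limit of exit distributions

**Proposition 2.** *The map $\psi$ is given by a power series with nonnegative coefficients that converges in $\mathbb D$. There is a power series $G$ with nonnegative coefficients, convergent in $\mathbb D^2$, such that*
$$\psi(x)+\psi(y)=D(x,y)\,G(x,y).\tag{2}$$
*Moreover, $\psi(0)=p_{11}$, $\psi'(0)>0$ and $G(0,0)>0$.*

Identity (3) below is classical. On the zero set of the kernel it is the hitting point identity; see Cohen [C] and Klein Haneveld [KH]. Taking a limit of normalised Green functions is the basic idea of Martin boundary theory. Our observation is that the classical Harnack inequality in $\Omega$ controls this limit.

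*Proof.* **Step 1: the exit distribution.** Let $(A_k,B_k)$ be the random walk with steps distributed as $-Z$, started at $(N,N)$ with $N\ge1$. Let $\tau$ be the first time a coordinate equals $0$.

By (H2), each coordinate drops by at most one per step. So $A_{k\wedge\tau}$ is a nonnegative integer-valued martingale, and it is eventually constant. Since $\mathbb P(Z_1\ne0)>0$, it follows that $\tau<\infty$ almost surely.

For $x,y\in\mathbb D$, summing the expected increments of $x^{A_k}y^{B_k}$ gives
$$\mathbb E[x^{A_{n\wedge\tau}}y^{B_{n\wedge\tau}}]-(xy)^N=D(x,y)\sum_{k<n}\mathbb E[x^{A_k-1}y^{B_k-1};\,k<\tau].$$
At $x=y=\rho\in(0,1)$, the left side is at most $1$. By (1), as $n\to\infty$ the sum converges in $\mathbb D^2$ to a power series $g_N$ with nonnegative coefficients. Put
$$f_N(x)=\mathbb E[x^{A_\tau};\,A_\tau>0]+\tfrac12\,\mathbb P(A_\tau=B_\tau=0).$$
This series has nonnegative coefficients and is continuous on $\overline{\mathbb D}$. Letting $n\to\infty$ and using (H1), we obtain
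$$f_N(x)+f_N(y)=(xy)^N+D(x,y)\,g_N(x,y).\tag{3}$$

**Step 2: compactness.** Take $y=\bar x$ in (3). By Lemma 1, and by continuity at $1$,
$$2\operatorname{Re}f_N(x)=|x|^{2N}\qquad(x\in\mathcal S).$$
The minimum principle gives $\operatorname{Re}f_N>0$ in $\Omega$. Put $\lambda_N=f_N(1/2)$ and fix $\rho\in(0,1)$. By Harnack's inequality, the left side of
$$\frac{2f_N(\rho)}{\lambda_N}=\frac{\rho^{2N}}{\lambda_N}+D(\rho,\rho)\,\frac{g_N(\rho,\rho)}{\lambda_N}$$
is bounded in $N$. Both terms on the right are nonnegative, so both are bounded. Since this holds for every $\rho<1$, the first term in fact tends to $0$.

A series with nonnegative coefficients is bounded on the disc or bidisc of radius $\rho$ by its value at $\rho$ or $(\rho,\rho)$. By Montel's theorem, $f_N/\lambda_N\to f$ and $g_N/\lambda_N\to g$ along a subsequence, locally uniformly in $\mathbb D$ and $\mathbb D^2$. The limits have nonnegative coefficients and satisfy
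$$f(x)+f(y)=D(x,y)g(x,y),\qquad f(1/2)=1.$$
Furthermore, $\operatorname{Re}f\ge0$ in $\Omega$, and $\operatorname{Re}f=0$ on $\mathcal S\setminus\{1\}$.

**Step 3: identification.** Let $\varphi:\mathbb H\to\Omega$ be a Riemann map with $\varphi(\infty)=1$. It sends $\mathrm i\mathbb R$ onto $\mathcal S\setminus\{1\}\subset\mathbb D$. By Herglotz's theorem, $f(\varphi(w))=aw+\mathrm ic$, and $a>0$ because $f(1/2)=1$.

Thus $f$ maps $\Omega$ conformally onto $\mathbb H$, sends $1$ to $\infty$, and is real on $(0,1)$. So $\psi$ is a positive multiple of $f$, and (2) holds with $G$ the same multiple of $g$.

**Step 4: the origin.** By (2), $2\psi(0)=p_{11}G(0,0)$. If $p_{11}>0$, our normalisation gives $G(0,0)=2$. In this case $0\in\Omega$, so the nonnegative number $\psi'(0)$ is nonzero.

If $p_{11}=0$, then (2) gives $\psi(0)=0$ and $\psi'(0)=p_{01}G(0,0)$. Let $cx^k$, with $c>0$, be the lowest term of $\psi$. Since $\operatorname{Re}\psi>0$ on $\Omega$, the last assertion of Lemma 1 gives $\cos kt\ge0$ for all $|t|<\pi/2$. Hence $k=1$, so $\psi'(0)>0$ and $G(0,0)>0$. ∎

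## 4. Proof of (a) and (b)

For $i,j\ge1$, the coefficient of $x^iy^j$ in $KH$ is $-\Delta h(i,j)$. So $h$ is harmonic if and only if
$$K(x,y)H(x,y)=U(x)-V(y)\tag{4}$$
for some formal power series $U$ and $V$.

**Proof of (a).** Put $X=\psi(x)$ and $Y=-\psi(y)$. Identity (2) says $X-Y=-KG$. Therefore
$$H_n=-G\cdot\frac{P_n(X)-P_n(Y)}{X-Y}.$$
The fraction is a polynomial in $X$ and $Y$, so $H_n$ is holomorphic in $\mathbb D^2$. It satisfies (4) by definition. ∎

**Proof of (b).** The series $P_n(\pm\psi)$ vanish at $0$ to order at least $\lfloor n/2\rfloor$. So the order of vanishing of $KH_n$ at the origin tends to infinity, and hence so does that of $H_n$. Thus $\sum a_nh_n$ is a finite sum at each point. Its generating function satisfies (4) with
$$U=\sum_{n\ge0}a_nP_n(\psi),\qquad V=\sum_{n\ge0}a_nP_n(-\psi),\tag{5}$$
where $a_0$ is arbitrary. So $\sum a_nh_n$ is harmonic.

Conversely, let $h$ be harmonic. The pair $(U,V)$ in (4) determines $h$. It is determined by $h$ up to a common additive constant, which in (5) affects only $a_0$. It therefore suffices to show that, for this pair, (5) has exactly one solution $(a_n)_{n\ge0}$.

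*Suppose $p_{11}=0$.* Then $P_n(X)=X^n$. Since $\psi(0)=0\ne\psi'(0)$, we have $\mathbb R[[x,y]]=\mathbb R[[X,Y]]$. Write $U(x)=\tilde U(X)$ and $V(y)=\tilde V(Y)$. As $G(0,0)\neq0$, equation (4) becomes
$$\tilde U(X)-\tilde V(Y)=-(X-Y)\,H/G\qquad\text{in }\mathbb R[[X,Y]].$$
Setting $Y=X$ gives $\tilde U=\tilde V$. The coefficients of this series are the unique solution of (5).

*Suppose $p_{11}>0$.* Put $T=\psi^2-p_{11}^2$, and write $U$ and $V$ in the same variable. Since $\psi(0)\ne0$, system (5) is equivalent to
$$\sum_{k\ge0}a_{2k}T^k=\frac{U+V}2,\qquad \sum_{k\ge0}a_{2k+1}T^k=\frac{U-V}{2\psi}.$$
Since $T(0)=0\ne T'(0)$, every formal power series has a unique expansion in powers of $T$. So there is exactly one solution. ∎

## 5. Proof of (c)

Assume (H4). For $s>0$ and $u,v\in\mathbb H$, put $\Psi(u)=\psi(e^{-u})$ and
$$\Psi_s(u)=\frac{\Psi(su)}{\Psi(s)},\qquad D_s(u,v)=\frac{D(e^{-su},e^{-sv})}{s^2},\qquad G_s(u,v)=\frac{s^2G(e^{-su},e^{-sv})}{\Psi(s)}.$$
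Then (2) reads
$$\Psi_s(u)+\Psi_s(v)=D_s(u,v)\,G_s(u,v).\tag{6}$$
Let $R(\zeta)=e^\zeta-1-\zeta-\zeta^2/2$ and
$$q(u,v)=\tfrac12\,\mathbb E(uZ_1+vZ_2)^2=\tfrac12\sigma^2(u^2-2uv\cos\theta+v^2).$$
By (H5),
$$D_s(u,v)=e^{-s(u+v)}\Big(q(u,v)+s^{-2}\,\mathbb E\,R\big(s(uZ_1+vZ_2)\big)\Big).\tag{7}$$
For $\operatorname{Re}\zeta\le1$ we have $|R(\zeta)|\le C\min(|\zeta|^2,|\zeta|^3)$. By (H2), the last term in the bracket in (7) is therefore $O(\varepsilon(s))$ as $s\to0$, locally uniformly in $\mathbb H^2$, where
$$\varepsilon(s)=\mathbb E\big[|Z|^2\min(1,s|Z|)\big]\longrightarrow0.$$
So $D_s\to q$ locally uniformly.

**Lemma 3.** *As $s\to0$, we have $\Psi_s(u)\to u^{-\beta}$ and $G_s\to G_*$, locally uniformly in $\mathbb H$ and $\mathbb H^2$. Here $G_*$ is holomorphic and $q(u,v)G_*(u,v)=u^{-\beta}+v^{-\beta}$.*

*Proof.* We repeat Steps 2 and 3 of §3. The function
$$q(u,\bar u)=\sigma^2|u|^2\big(\cos(2\arg u)-\cos\theta\big)$$
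is positive on the sector $\Sigma=\{u\ne0:|\arg u|<\theta/2\}$ and vanishes on its edges. So on any compact subset of $\Sigma$ and for small $s$, Lemma 1 gives $e^{-su}\in\Omega$, and hence $\operatorname{Re}\Psi_s(u)>0$.

Since $\Psi_s(1)=1$, Harnack's inequality shows that $\Psi_s(\rho)$ stays bounded as $s\to0$, for each $\rho>0$. By (6), so does $G_s(\rho,\rho)$. Nonnegativity of the coefficients gives
$$|\Psi_s(u)|\le\Psi_s(\rho),\qquad|G_s(u,v)|\le G_s(\rho,\rho)\qquad(\operatorname{Re}u,\operatorname{Re}v\ge\rho).\tag{8}$$
By Montel's theorem, every sequence $s\to0$ has a subsequence along which $\Psi_s\to\Psi_*$ in $\mathbb H$ and $G_s\to G_*$ in $\mathbb H^2$. The limits satisfy $\Psi_*(u)+\Psi_*(v)=q(u,v)G_*(u,v)$.

We have $\operatorname{Re}\Psi_*\ge0$ on $\Sigma$. Taking $v=\bar u$ shows that $\operatorname{Re}\Psi_*=0$ on $\partial\Sigma\setminus\{0\}$. Herglotz's theorem, in the variable $w=u^\beta$, gives
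$$\Psi_*(u)=au^\beta+bu^{-\beta}+\mathrm ic.$$
By (8), $|\Psi_*|\le1$ on $[1,\infty)$, so $a=0$. Then $\Psi_*(1)=1$ gives $\Psi_*(u)=u^{-\beta}$. This also determines $G_*$, so the limits do not depend on the subsequence. ∎

Lemma 3 shows that $L$ is slowly varying.

Now fix $u,v>0$, and put $s=1/m$ and $\alpha=n\beta$. By (a), the series $H_n$ converges absolutely at $(e^{-su},e^{-sv})$. Integrating cell by cell gives
$$\mathcal L\big[h_n(\lfloor m\,\cdot\rfloor,\lfloor m\,\cdot\rfloor)\big](u,v)=\frac{(1-e^{-su})(1-e^{-sv})}{s^2uv\,e^{s(u+v)}}\cdot\frac{P_n(\Psi(su))-P_n(-\Psi(sv))}{-D_s(u,v)}.$$
The first factor tends to $1$, the polynomial $P_n$ is monic of degree $n$, and $\Psi(s)\to\infty$. After division by $\Psi(s)^n=m^{n\beta}L(m)^n$, the expression therefore tends to
$$-\frac{u^{-\alpha}-(-1)^nv^{-\alpha}}{q(u,v)}.\tag{9}$$

It remains to compute $\mathcal Lh_n^\sigma$. The function $w(x,y)=(x+ye^{\mathrm i\theta})^\alpha$ satisfies
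$$\partial_yw=e^{\mathrm i\theta}\partial_xw,\qquad w(x,0)=x^\alpha,\qquad w(0,y)=(-1)^ny^\alpha.$$
Integration by parts gives
$$(v-ue^{\mathrm i\theta})\,\mathcal Lw(u,v)=\Gamma(\alpha+1)\big(u^{-\alpha-1}-(-1)^ne^{\mathrm i\theta}v^{-\alpha-1}\big).$$
Multiplying by $v-ue^{-\mathrm i\theta}$ and taking imaginary parts, we find
$$\mathcal Lh_n^\sigma(u,v)=\Gamma(\alpha+1)(\sin\theta)^{1-\alpha}\,\frac{u^{-\alpha}-(-1)^nv^{-\alpha}}{u^2-2uv\cos\theta+v^2}.$$
This is $c_n$ times (9), which proves (c). ∎

## 6. Proof of (d)

We average over circular arcs, as in Carleman's formula. Put $\omega=e^{\mathrm i\theta/2}$ and
$$I(s)=\int_{-\theta/2}^{\theta/2}(se^{\mathrm it})^\beta\,\Psi(se^{\mathrm it})\,dt.$$
This integral is real. By Lemma 3,
$$I(s)\sim\theta s^\beta\Psi(s)=\theta L(1/s)\qquad(s\to0).$$
On the integrand, $s\partial_s=-\mathrm i\partial_t$. Since $\omega^\beta=\mathrm i$, we get from (6) that
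$$sI'(s)=s^\beta\big(\Psi(s\omega)+\Psi(s\bar\omega)\big)=s^\beta\Psi(s)\,D_s(\omega,\bar\omega)\,G_s(\omega,\bar\omega).$$
The series $G$ is symmetric by (2), so $G_s(\omega,\bar\omega)$ is real. By Lemma 3, it tends to
$$G_*(\omega,\bar\omega)=\lim_{t\uparrow\theta/2}\frac{2\cos\beta t}{\sigma^2(\cos2t-\cos\theta)}=\frac{\beta}{\sigma^2\sin\theta}>0.$$
Since $q(\omega,\bar\omega)=0$, formula (7) now yields
$$(\log I)'(s)=\kappa(s)\,s^{-3}\,\mathbb E\,R\big(s(\omega Z_1+\bar\omega Z_2)\big)\qquad(0<s\le s_0).\tag{10}$$
Here $s_0$ is small, and $\kappa(s)$ lies between two positive constants.

**Convergence.** The right side of (10) is $O(\varepsilon(s)/s)$, and
$$\int_0^1\varepsilon(s)\,\frac{ds}s=\mathbb E\big[|Z|^2(1+\log|Z|);\,Z\ne0\big].$$
If this is finite, then $\log I(s)$ has a finite limit as $s\to0$. Hence $L$ has a finite positive limit.

**A counterexample.** Let the law of $Z$ be proportional to the following weights:

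- $1$ at each of $(\pm1,0)$ and $(0,\pm1)$;
- $w_k=k^{-3}(\log k)^{-2}$ at $(-k,-k)$, for each $k\ge2$;
- $\sum_{k\ge2}kw_k$ at $(1,1)$.

Hypotheses (H1), (H2), (H4) and (H5) are immediate. The stronger version of (H3) also holds: if $|x|=|y|=1$ and $|\mathbb E[x^{Z_1}y^{Z_2}]|=1$, then $x=y=xy$.

The five steps $(\pm1,0)$, $(0,\pm1)$ and $(1,1)$ contribute $O(1)$ to (10). The step $(-k,-k)$ contributes a positive multiple of $R(-bks)$, where $b=2\cos(\theta/2)>0$. We have $R(-t)<0$ for $t>0$, and $R(-t)\sim-t^2/2$ as $t\to\infty$. Hence, as $k\to\infty$,
$$\int_0^{s_0}R(-bks)\,\frac{ds}{s^3}=b^2k^2\int_0^{bks_0}R(-t)\,\frac{dt}{t^3}\sim-\tfrac12b^2k^2\log k.$$
Since $\sum_kw_kk^2\log k=\infty$, the integral of (10) over $(0,s_0)$ equals $-\infty$. So $I(s)\to\infty$ as $s\to0$, and $L(m)\to\infty$. ∎

As $L$ is slowly varying, no pure power of $m$ can serve as the normalisation in (c) for this law.

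## 7. Proof of (e)

By (2), $-H_1=G$, so $-h_1\ge0$. Suppose that $h_1(z)=0$ for some $z\in\mathbb N^2$. By harmonicity, $h_1$ vanishes at every point that the walk with steps $Z$ can reach from $z$ inside $\mathbb N^2$. We show that all but finitely many points of $\mathbb N^2$ can be reached.

By (H3), the steps generate the group $\mathbb Z^2$. By (H3) and (H5), they lie in no closed half-plane bounded by a line through $0$. So for each step $e$, some positive integer multiple of $-e$ is a sum of steps, and hence so is $-e$. Thus each of $(\pm1,0)$ and $(0,\pm1)$ is a sum of steps. Concatenating these four fixed paths shows that, for large $M$, any lattice point of $[M,\infty)^2$ can be reached from any other inside $\mathbb N^2$.

From $z$, the walk reaches $[M,\infty)^2$ by steps $(1,1)$, or by steps $(1,0)$ and $(0,1)$. From $[M,\infty)^2$, it reaches every $(i,j)$ with $1\le j<M$ and $i$ large, by repeating a fixed step with negative second coordinate. The same holds with the coordinates exchanged.

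So $h_1$ has finite support, and $G$ is a polynomial. By (2), $\psi$ is then bounded, which is a contradiction. ∎
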